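\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\sgn{sgn}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Critical norms for hypodissipative Navier-Stokes]{Blowup of critical norms for the axisymmetric hypodissipative Navier-Stokes equations with signed swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a theorem of Escauriaza-Seregin-\v Sver\'ak type for the three-dimensional Navier-Stokes equations with dissipation $(-\Delta)^{\gamma/2}$, for every $0<\gamma<2$. It applies to axisymmetric solutions whose swirl has one sign, or is odd in $x_3$ and has one sign in a half-space. At a blowup time, every critical Besov norm with finite indices tends to infinity. Along a sequence of times it grows at least like a power of a double logarithm, and like a power of a single logarithm if $\gamma>\frac53$. In place of backward uniqueness, we use a Harnack-type estimate for the swirl which needs only an $L^1$ bound on the drift.
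\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The hypodissipative Navier-Stokes equations on $\R^3$ are
\begin{align*}
\partial_tu+u\cdot\nabla u+\nabla\pi+\Lambda^\gamma u&=0\\
\div u&=0,
\end{align*}
where $\Lambda=(-\Delta)^{1/2}$ and $0<\gamma<2$. With $\PP$ the Leray projection, they take the form
\begin{equation}\label{NS}
\partial_tu+\PP(u\cdot\nabla u)+\Lambda^\gamma u=0.
\end{equation}
A \emph{classical solution} is a divergence-free solution which is smooth in time with values in $H^\infty=\bigcap_kH^k(\R^3)$. The equations are invariant under
\begin{equation}\label{scaling}
u(t,x)\mapsto\ell^{\gamma-1}u(\ell^\gamma t,\ell x).
\end{equation}
The Besov spaces
\[
\cX=\dot B^{1-\gamma+\frac3p}_{p,q}(\R^3),\qquad 1\leq p,q<\infty,
\]
are critical for this scaling. They include $\dot H^{\frac52-\gamma}$, and when $\gamma>1$ one of them contains the critical Lebesgue space $L^{3/(\gamma-1)}$. We ask whether such a norm can stay bounded as a solution blows up.

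For the ordinary Laplacian, $\gamma=2$, it cannot. Escauriaza, Seregin, and \v Sver\'ak \cite{ess} showed that the $L^3$ norm is unbounded at a blowup time, and Seregin \cite{seregin} showed that it tends to infinity. The corresponding results in Besov spaces are due to Gallagher, Koch, and Planchon \cite{gkp} and to Albritton \cite{albritton}. Tao \cite{tao} made the theorem of \cite{ess} quantitative, with a triple logarithmic rate, and Barker and Prange \cite{bp} quantified the theorem of \cite{seregin}. For axisymmetric solutions Palasek \cite{palasek} obtained a double logarithmic rate. All of these proofs use backward uniqueness for the heat operator outside a ball or a cylinder, or the Carleman inequalities behind it.

For $\gamma<2$ there is a local theory in Besov spaces \cite{wu} and, when $\gamma>\frac32$, a partial regularity theory \cite{ty,ko}. For small $\gamma$, blowup is known in the presence of a force of limited regularity \cite{cmz}. To our knowledge, no analogue of \cite{ess} has been proved for any $\gamma<2$, even for axisymmetric flows with swirl. The main obstacle is that backward uniqueness outside a ball is not available. For $\gamma<1$ it is easy to see that it fails. Let $f\geq0$ be a nonzero Gevrey function supported in the unit ball with $|\hat f(\xi)|\lesssim\exp(-|\xi|^\beta)$, where $\gamma<\beta<1$, and put
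\[
U(t)=-\int_0^{-t}e^{\tau\Lambda^\gamma}f\,d\tau,\qquad t\leq0.
\]
Then $U(0)=0$ and $(\partial_t+\Lambda^\gamma)U=f$ vanishes outside the ball, but $\partial_t^2U(0)=-\Lambda^\gamma f$ is positive there.

When $\gamma=2$, axial symmetry offers a second route. The quantity $ru_\theta$ obeys a maximum principle and is scale invariant, so any H\"older modulus for it at the axis is subcritical information. This is used to exclude Type I blowup in \cite{csty,knss}, and it underlies the quantitative bounds of O\.za\'nski and Palasek \cite{op}, which need no Carleman inequality. When $\gamma<2$, however, $ru_\theta$ scales like $\ell^{2-\gamma}$. A small H\"older exponent is then supercritical, and these arguments do not close.

We show that the question can nevertheless be answered, for all $0<\gamma<2$, when the swirl has a sign. Let $r=\sqrt{x_1^2+x_2^2}$, and let $u_r,u_\theta,u_3$ be the cylindrical components of $u$. We assume that $u$ is axisymmetric and that one of the following holds:
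\begin{equation}\label{cases}
\begin{aligned}
&\text{(a) } u_\theta\geq0;\\
&\text{(b) } u_r\text{ is even in }x_3,\ u_\theta\text{ and }u_3\text{ are odd in }x_3,\text{ and }x_3u_\theta\geq0.
\end{aligned}
\end{equation}
These are conditions on the initial data, since the flow preserves them (Lemma \ref{sign}), and they involve no smallness. The opposite signs are covered by reflection. Condition (b) is the whole-space version of the parity and sign used in Hou's numerical study of potential singularities \cite{hou}.

Our results are as follows. Throughout, $A\geq2$, and all constants may depend on $\gamma,p,q$.

\begin{theorem}\label{regtheorem}
Let $0<\gamma<2$, and let $u$ be a classical axisymmetric solution of \eqref{NS} on $[0,T]$ with \eqref{cases} and $\sup_t\|u(t)\|_{\cX}\leq A$. Then
\[
\|\nabla^ju(t)\|_{L^\infty}\leq\exp\exp(A^{O(1)})\,t^{-1-\frac{j-1}\gamma}
\]
for $0<t\leq T$ and $j=1,2,3$. If $\gamma>\frac53$, the factor $\exp\exp(A^{O(1)})$ can be replaced by $\exp(A^{O(1)})$.
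\end{theorem}

\begin{theorem}\label{blowuptheorem}
Let $0<\gamma<2$, and let $u$ be a classical axisymmetric solution of \eqref{NS} with \eqref{cases} whose maximal interval of existence $[0,T_*)$ is finite. Then
\[
\lim_{t\uparrow T_*}\|u(t)\|_{\cX}=\infty.
\]
More precisely, the set $\{t:\|u(t)\|_\cX\leq A\}$ meets at most $\exp(A^{O(1)})$ of the intervals
\[
I_j=\big[T_*-2^{-j}T_*,\,T_*-2^{-j-1}T_*\big),\qquad j\geq0,
\]
and for some $c=c(\gamma,p,q)>0$,
\[
\limsup_{t\uparrow T_*}\frac{\|u(t)\|_\cX}{(\log\log\frac1{T_*-t})^c}=\infty.
\]
If $\gamma>\frac53$, the number of intervals is at most $A^{O(1)}$, and $\log\log$ can be replaced by $\log$.
\end{theorem}

In particular, both theorems hold for the $\dot H^{\frac52-\gamma}$ norm and, when $1<\gamma<2$, for the $L^{3/(\gamma-1)}$ norm.

\begin{remark}
We do not settle the question for general solutions, or for axisymmetric solutions with swirl of arbitrary sign. The sign is used only through Proposition \ref{harnack}, but it is essential there.
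\end{remark}

The proof uses the nonlocality that obstructs backward uniqueness. Swirl near the axis is carried to large distances by the jumps of $\Lambda^\gamma$, at a rate which is a power of the distance. If the swirl has a sign, nothing can cancel what arrives. Thus if the swirl at the final time is small on one distant cylindrical shell, it was small near the axis at all earlier times in the window under consideration. Starting from a short time interval on which the solution is regular, we can then argue as in the swirl-free theory of Ukhovskii and Yudovich \cite{uy} to reach the final time. A suitable shell exists because the contributions of different shells to a critical norm add up. The use of epochs of regularity and the summation over scales follow Tao \cite{tao}. The use of isolated time slices in Theorem \ref{blowuptheorem} follows Barker and Prange \cite{bp}.

Section \ref{prelim} contains the local theory and the axisymmetric form of the equations. Section \ref{estimates} derives a decomposition of the solution and an epoch of regularity from a critical bound at a single time. The Harnack-type estimate is in Section \ref{harnacksection}, and the theorems are proved in Section \ref{theorems}.

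\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C=C(\gamma,p,q)$, and we abbreviate $\|\cdot\|_{L^m}$ to $\|\cdot\|_m$. The vorticity is $\omega=\curl u$.

The operator $P_{\leq N}$ has symbol $\varphi(\xi/N)$, where $\varphi$ is smooth, radial, supported in $\{|\xi|\leq1\}$, and equal to $1$ on $\{|\xi|\leq\frac12\}$. We set $P_N=P_{\leq N}-P_{\leq N/2}$, $P_{>N}=1-P_{\leq N}$, and $\tilde P_N=P_{\leq2N}-P_{\leq N/4}$, so that $\tilde P_NP_N=P_N$. Sums and suprema in $N$ or $N'$ are over $2^{\mathbb Z}$.

By Bernstein's inequality, $\cX$ grows when $p$ or $q$ increases. We may therefore assume that $p=q$ and that this number is large. Put
\[
s=1-\gamma+\frac{5-2\gamma}{p-2},\qquad\sigma=\frac{s+\gamma-1}\gamma.
\]
We take $p>2$ so large that $s<1$ and, if $\gamma>\frac53$, that $s\leq\frac{\gamma-3}2$. Then $-1<s<1$ and $0<\sigma<1$. The two norms we use are
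\[
\|f\|_\cX=\Big(\sum_NN^{s(p-2)}\|P_Nf\|_p^p\Big)^{1/p},\qquad\|f\|_\cY=\sup_NN^s\|P_Nf\|_\infty.
\]
If $f^\ell(x)=\ell^{\gamma-1}f(\ell x)$, then
\begin{equation}\label{normscaling}
\|f^\ell\|_\cX\sim\|f\|_\cX,\qquad\|f^\ell\|_\cY\sim\ell^{\gamma\sigma}\|f\|_\cY,\qquad\|f^\ell\|_2^2=\ell^{-\gamma\sigma(p-2)}\|f\|_2^2.
\end{equation}
Bernstein's inequality gives $\|f\|_\cY\lesssim\|f\|_{H^6}$, and $\|f\|_\cY\lesssim\|f\|_{H^{\gamma/2}}$ if $\gamma>\frac53$.

\subsection{Local theory}

By the energy method (see \cite[Chapter 3]{mb}; the dissipation only contributes a favorable term), a divergence-free datum in $H^\infty$ has a unique maximal classical solution, which continues as long as $\int\|\nabla u\|_\infty\,dt$ is finite. By uniqueness, the solution inherits the orthogonal symmetries of the datum.

We also use the maximum principle. If $F$ is a scalar or vector function on $\R^n$ with bounded derivatives, tending to zero at infinity uniformly in time, and if $(\partial_t+V\cdot\nabla+(-\Delta)^{\gamma/2})F=G$, then $\frac d{dt}\|F\|_\infty\leq\|G\|_\infty$ for almost every $t$. This follows by evaluating the equation at a maximum point of $|F|$.

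\begin{prop}\label{local}
There is $c>0$ with the following property. If $a\in H^\infty$ is divergence-free and $\tau^\sigma\|a\|_\cY\leq c$, then the classical solution $v$ with $v(0)=a$ exists on $[0,\tau]$, and there
\begin{align}
\|v(t)\|_\cY&\leq\|a\|_\cY+O(t^\sigma\|a\|_\cY^2),\label{Ybound}\\
\|\nabla^kv(t)\|_\infty&\lesssim t^{\sigma-1-\frac{k-1}\gamma}\|a\|_\cY,\qquad1\leq k\leq7.\label{smoothing}
\end{align}
If $u$ is another classical solution on $[0,\tau]$ and $w=u-v$, then
\begin{equation}\label{energy}
\sup_{[0,\tau]}\|w\|_2^2+\int_0^\tau\|\Lambda^{\gamma/2}w\|_2^2\,dt\lesssim\|w(0)\|_2^2.
\end{equation}
\end{prop}

\begin{proof}
Let $v_N=P_Nv$, $V=P_{\leq N/128}v$, and $V'=v-V$. Then $(\partial_t+V\cdot\nabla+\Lambda^\gamma)v_N=E_N$, where
\[
E_N=[V\cdot\nabla,\PP P_N]v-\PP P_N(V'\cdot\nabla V)-\PP P_N\div(V'\otimes V').
\]
The first two terms involve only frequencies of $v$ and $V'$ comparable to $N$, and are $O(\|\nabla V\|_\infty\sum_{N'\sim N}\|v_{N'}\|_\infty)$. The last involves only pairs of comparable frequencies $\gtrsim N$. Hence
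\begin{equation}\label{remainder}
\|E_N\|_\infty\lesssim\Big(\sum_{N'}N'\|v_{N'}\|_\infty\Big)\sum_{N'\gtrsim N}\frac N{N'}\|v_{N'}\|_\infty.
\end{equation}

We need the frequency-localized maximum principle of \cite{wz}, whose proof is short. Let $|v_N|$ be maximal at $x_0$, and let $f$ be the component of $v_N$ in the direction of $v_N(x_0)$. Take a Schwartz function $\chi\geq0$ of integral one with Fourier support in $\{|\xi|\leq\frac18\}$. Then $\int f(x_0+y)\chi(Ny)\,dy=0$ and $N^3\chi(Ny)\lesssim N^{-\gamma}|y|^{-3-\gamma}$, so
\[
f(x_0)=\int\big(f(x_0)-f(x_0+y)\big)N^3\chi(Ny)\,dy\lesssim N^{-\gamma}\Lambda^\gamma f(x_0).
\]
Therefore, for some $c'>0$,
\begin{equation}\label{duhamel}
\|v_N(t)\|_\infty\leq e^{-c'N^\gamma t}\|P_Na\|_\infty+\int_0^te^{-c'N^\gamma(t-t')}\|E_N(t')\|_\infty\,dt'.
\end{equation}

On the interval of existence, define the finite continuous function
\[
Z(T)=\sup_{t\leq T}\sup_NN^s(1+N^\gamma t)^{9/\gamma}\|v_N(t)\|_\infty.
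\]
Since $-1<s<1$, for $t\leq T$ and $1\leq k\leq7$ we have
\[
\sum_NN^k\|v_N(t)\|_\infty\lesssim t^{\sigma-1-\frac{k-1}\gamma}Z(T),
\]
and then \eqref{remainder} gives
\[
\|E_N(t)\|_\infty\lesssim t^{\sigma-1}N^{-s}(1+N^\gamma t)^{-9/\gamma}Z(T)^2.
\]
Insert this in \eqref{duhamel} and use $1+N^\gamma t\leq(1+N^\gamma t')(1+N^\gamma(t-t'))$. We get $Z(T)\lesssim\|a\|_\cY+T^\sigma Z(T)^2$, and by continuity $Z(T)\lesssim\|a\|_\cY$ for $T\leq\tau$. This proves \eqref{smoothing}. In particular $\int\|\nabla v\|_\infty\,dt\lesssim1$, so $v$ exists on $[0,\tau]$. Bounding the exponentials in \eqref{duhamel} by $1$ gives \eqref{Ybound}. Finally, \eqref{energy} follows from Gr\"onwall's inequality and
\[
\frac12\frac d{dt}\|w\|_2^2+\|\Lambda^{\gamma/2}w\|_2^2=-\int(w\cdot\nabla v)\cdot w\,dx.\qedhere
\]
\end{proof}

\subsection{The axisymmetric equations}

Let $u$ be a classical axisymmetric solution. With $x^\perp=(-x_2,x_1,0)$ and $z=x_3$, write
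\[
u=b+\Phi x^\perp,\qquad\curl b=\Omega x^\perp,\qquad b=u_re_r+u_3e_3,
\]
so that $\Phi=u_\theta/r$ and $\Omega=\omega_\theta/r$. As is usual when $\gamma=2$ (see \cite{hl,knss}), we also regard functions of $(r,z)$ as functions of $\bx=(\bx',z)\in\R^4\times\R$, with $r=|\bx'|$. The formula
\[
\Phi(r,z)=\int_0^1(\partial_1u_2)(\tau r,0,z)\,d\tau
\]
exhibits $\Phi$ as a smooth even function of $r$, and there are similar formulas for $\Omega$ and $u_r/r$. So these functions are smooth on $\R^5$ and tend to zero at infinity, and
\begin{equation}\label{lift}
\|\nabla^k\Phi\|_\infty\lesssim\|\nabla^{k+1}u\|_\infty\ \ (k=0,1,2),\qquad\|\Omega\|_\infty\lesssim\|\nabla^2u\|_\infty,\qquad\Big\|\frac{u_r}r\Big\|_\infty\lesssim\|\nabla u\|_\infty.
\end{equation}
On $\R^5$, the vector field $b\cdot\nabla=u_r\partial_r+u_3\partial_z$ has divergence $2u_r/r$.

Let $L=(-\Delta_{\R^5})^{\gamma/2}$. For $F=F(r,z)$ one has $\Delta(Fx^\perp)=(\Delta_{\R^5}F)x^\perp$. The same relation then holds for the heat semigroups, and by subordination $\Lambda^\gamma(Fx^\perp)=(LF)x^\perp$. Since $\Lambda^\gamma$ commutes with reflections, it also preserves axisymmetric fields without swirl. Taking the $\theta$ components of the velocity and vorticity equations, we obtain
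\begin{align}
(\partial_t+b\cdot\nabla+L)\Phi&=-2\frac{u_r}r\Phi,\label{Phi}\\
(\partial_t+b\cdot\nabla+L)\Omega&=\partial_z(\Phi^2).\label{Omega}
\end{align}
On $\R^3$, the field $W=\Omega x^\perp$ accordingly satisfies
\begin{equation}\label{W}
(\partial_t+b\cdot\nabla+\Lambda^\gamma)W=\big(u_r\Omega+r\partial_z(\Phi^2)\big)e_\theta.
\end{equation}

To treat the two cases of \eqref{cases} together, let $H=\R^5$ in case (a) and $H=\{z>0\}$ in case (b). Let $\by^*$ be the reflection of $\by$ in $\{z=0\}$, and set
\[
k(\bx,\by)=\begin{cases}c_\gamma|\bx-\by|^{-5-\gamma}&\text{in case (a),}\\
c_\gamma\big(|\bx-\by|^{-5-\gamma}-|\bx-\by^*|^{-5-\gamma}\big)&\text{in case (b),}\end{cases}
\]
where $c_\gamma$ is the normalizing constant of $L$. Then $k\geq0$ on $H\times H$. For a bounded $C^{1,1}$ function $F$, assumed odd in $z$ in case (b), and for $\bx\in H$,
\begin{equation}\label{kernel}
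LF(\bx)=\mathrm{p.v.}\int_H\big(F(\bx)-F(\by)\big)k(\bx,\by)\,d\by+\kappa(\bx)F(\bx).
\end{equation}
Here $\kappa=0$ in case (a), and $\kappa(\bx)=2c_\gamma\int_H|\bx-\by^*|^{-5-\gamma}d\by>0$ in case (b).

\begin{lemma}\label{sign}
If a classical axisymmetric solution satisfies \eqref{cases} at one time, it does so at all later times.
\end{lemma}

\begin{proof}
The parity in (b) is invariance under the rotation by $\pi$ about the $x_1$-axis, so it persists. We must show that $\Phi$ stays nonnegative on $H$. Work on a compact time interval and take $\lambda>2\|u_r/r\|_\infty$. A negative minimum of $F=e^{-\lambda t}\Phi$ over $\overline H$ would be attained inside $H$ and after the initial time. There $(\partial_t+b\cdot\nabla+L)F\leq0$ by \eqref{kernel}. By \eqref{Phi} this quantity equals $-(\lambda+2u_r/r)F>0$, a contradiction.
\end{proof}

\section{Key estimates from a critical bound at one time}\label{estimates}

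\subsection{Decomposition of the data}

We split the data by amplitude, as Calder\'on \cite{calderon} did in Lebesgue spaces and Albritton \cite{albritton} did in Besov spaces. We keep track of the summability in the threshold.

\begin{lemma}\label{split}
Let $f\in H^\infty$ be divergence-free. For each $\lambda\in2^{\mathbb Z}$ there is a decomposition $f=a_\lambda+h_\lambda$ into divergence-free fields in $H^\infty$, sharing the orthogonal symmetries of $f$, such that
\[
\|a_\lambda\|_\cY\lesssim\lambda,\qquad\sum_{\lambda\in2^{\mathbb Z}}\lambda^{p-2}\|h_\lambda\|_2^2\lesssim\|f\|_\cX^p.
\]
\end{lemma}

\begin{proof}
Let $f_N=P_Nf$ and
\[
a_\lambda=\sum_N\PP\tilde P_N\big(f_N1_{|f_N|\leq\lambda N^{-s}}\big),\qquad h_\lambda=\sum_N\PP\tilde P_N\big(f_N1_{|f_N|>\lambda N^{-s}}\big).
\]
The $N$th term of either sum has $L^2$ norm $O(\|f_N\|_2)$, so both fields are in $H^\infty$. Each operation commutes with orthogonal transformations. The bound on $a_\lambda$ holds because $\PP\tilde P_N$ is bounded on $L^\infty$ uniformly in $N$. By almost orthogonality and summation of a geometric series,
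\[
\sum_\lambda\lambda^{p-2}\|h_\lambda\|_2^2\lesssim\sum_N\int|f_N|^2\sum_{\lambda<N^s|f_N|}\lambda^{p-2}\,dx\lesssim\sum_NN^{s(p-2)}\|f_N\|_p^p.\qedhere
\]
\end{proof}

\subsection{Epochs of regularity}

For $\gamma\geq\frac53$, small energy leads to regularity by Leray's argument \cite{jw}; for $\gamma>\frac32$ one can use partial regularity \cite{ch}. For smaller $\gamma$ we use an iteration of De Giorgi type, which repeatedly moves the low frequencies of the finite-energy part into the regular part.

\begin{lemma}\label{small}
Let $\delta_0>0$ be sufficiently small, and let $u$ be a classical solution on $[0,1]$. Suppose that $u(0)=a+h$, with $a,h\in H^\infty$ divergence-free and $\|a\|_\cY+\|h\|_2\leq\delta_0$. Then $\|u(t')\|_\cY\lesssim\delta_0^{1/2}$ for some $t'\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\epsilon_k=\delta_02^{-5k/\gamma}$. We construct increasing times $\tau_k\leq1-2^{-k}$ and decompositions $u(\tau_k)=a_k+h_k$ into divergence-free $H^\infty$ fields, with $\|h_k\|_2\leq\epsilon_k$ and
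\begin{equation}\label{recursion}
\|a_{k+1}\|_\cY\leq\|a_k\|_\cY+O\big(2^{-\sigma k}\|a_k\|_\cY^2+\epsilon_k^{1/2}\big).
\end{equation}
Start with $\tau_0=0$, $a_0=a$, and $h_0=h$. For small $\delta_0$, the inequalities \eqref{recursion} imply inductively that $\|a_k\|_\cY\lesssim\delta_0^{1/2}$, uniformly in $k$.

Given the $k$th decomposition, let $v$ be the solution with $v(\tau_k)=a_k$ from Proposition \ref{local}, and let $w=u-v$. By \eqref{energy}, there is $\tau_{k+1}\in(\tau_k,\tau_k+2^{-k-1}]$ at which
\[
\|w\|_2\lesssim\epsilon_k,\qquad\|\Lambda^{\gamma/2}w\|_2\lesssim2^{k/2}\epsilon_k.
\]
At this time, with $N=\epsilon_k^{-1/5}$, set $a_{k+1}=v+P_{\leq N}w$ and $h_{k+1}=P_{>N}w$. Since $0<s+\frac32<\frac52$, Bernstein's inequality gives $\|P_{\leq N}w\|_\cY\lesssim N^{5/2}\epsilon_k=\epsilon_k^{1/2}$. Together with \eqref{Ybound}, this proves \eqref{recursion}. Moreover
\[
\|h_{k+1}\|_2\lesssim N^{-\gamma/2}2^{k/2}\epsilon_k=\delta_0^{\gamma/10}\epsilon_k,
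\]
so $\|h_{k+1}\|_2\leq\epsilon_{k+1}$ if $\delta_0$ is small. This completes the construction.

Let $t'=\lim\tau_k$. For each fixed $N$ we have $P_Nh_k\to0$, and hence $P_Na_k\to P_Nu(t')$, in $L^\infty$. Thus $\|u(t')\|_\cY\leq\sup_k\|a_k\|_\cY$.
\end{proof}

Fix a small constant $\delta>0$. Its size depends only on $\gamma$ and is determined in the proof of Proposition \ref{main}.

\begin{prop}\label{epochs}
For each $A\geq2$ there is a number $K\geq A$ with
\begin{equation}\label{K}
K\leq\exp(A^{O(1)}),\qquad\text{and}\qquad K\leq A^{O(1)}\ \text{ if }\gamma>\tfrac53,
\end{equation}
for which the following holds. Let $u$ be a classical solution on $[-1,0]$ with $\|u(-1)\|_\cX\leq A$. Then there are a time $t_0\in[-1,-\frac12]$ and a decomposition $u=v+w$, where $v$ is a classical solution with the same orthogonal symmetries as $u$, such that
\begin{equation}\label{background}
\int_{t_0}^0\|\nabla v\|_\infty\,dt\leq\delta,\qquad\sup_{[t_0,0]}\Big(\|w\|_2+\|v\|_\cY+\sum_{k=1}^7\|\nabla^kv\|_\infty\Big)\leq K,
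\end{equation}
and
\begin{equation}\label{epoch}
\|\omega(t)\|_\infty\leq K\qquad\text{for }t_0\leq t\leq t_0+K^{-1}.
\end{equation}
\end{prop}

The conclusions persist when $K$ is increased, so we may assume that $K$ exceeds any given constant.

\begin{proof}
Apply Lemma \ref{split} to $u(-1)$. Fix a small constant $\lambda_0\in2^{\mathbb Z}$ and let $v$ be the solution with $v(-1)=a_{\lambda_0}$. By Proposition \ref{local}, $v$ exists on $[-1,0]$, with $\|v\|_\cY\leq1$ and $\int_{-1}^0\|\nabla v\|_\infty\,dt\leq\delta$, and
\begin{equation}\label{wenergy}
\sup_{[-1,0]}\|w\|_2^2+\int_{-1}^0\|\Lambda^{\gamma/2}w\|_2^2\,dt\lesssim A^p.
\end{equation}
It suffices to find $\tau>0$, with $\tau^{-1}$ bounded as in \eqref{K}, and $t_0\in[-1+\tau,-\frac12]$, such that $\|\nabla u\|_\infty\lesssim\tau^{-1}$ on $[t_0,t_0+\tau]$. Indeed, by \eqref{smoothing} the derivatives of $v$ in \eqref{background} are then $O(\tau^{-O(1)})$ on $[t_0,0]$.

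Let $\lambda_1\in2^{\mathbb Z}$ be a large constant and $J$ a positive integer. By Lemma \ref{split}, some dyadic $\lambda\in[\lambda_1,2^J\lambda_1]$ satisfies $\lambda^{p-2}\|h_\lambda\|_2^2\lesssim A^p/J$. Define $\ell$ by $\ell^{\gamma\sigma}\lambda=\delta_0^2$. By \eqref{normscaling},
\[
\|a_\lambda^\ell\|_\cY\lesssim\delta_0^2,\qquad\|h_\lambda^\ell\|_2^2\lesssim\delta_0^{-2(p-2)}A^p/J.
\]
Fix $\delta_0$ small, take $J$ to be a large multiple of $A^p$, and take $\lambda_1$ so large that $\tau:=\ell^\gamma\leq\frac16$. Then Lemma \ref{small} applies to $\ell^{\gamma-1}u(-1+\tau t,\ell x)$. By Proposition \ref{local}, this rescaled solution has gradient $O(1)$ on $[t'+1,t'+2]$. We take $t_0=-1+\tau(t'+1)$. Since $\tau^{-1}\leq\exp(O(A^p))$, this proves the general case.

Suppose now that $\gamma>\frac53$. By \eqref{wenergy}, there is $t'\in[-1,-\frac34]$ with $\|w(t')\|_{H^{\gamma/2}}\lesssim A^{p/2}$, and hence $\|u(t')\|_\cY\lesssim A^{p/2}$. Proposition \ref{local} applies to $u$ on $[t',t'+2\tau]$, where $\tau$ is a small multiple of $A^{-p/(2\sigma)}$. We take $t_0=t'+\tau$.
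\end{proof}

\subsection{Regularity from bounded vorticity}

The dissipation allows a bound on the vorticity to be converted into higher regularity with only a polynomial loss.

\begin{prop}\label{higher}
There is a constant $C_1\geq2$ with the following property. In the setting of Proposition \ref{epochs}, let $t_1=t_0+(2K)^{-1}$, $t_2\in[t_1,0]$, and $M\geq K$. If $\|\omega\|_\infty\leq M$ on $[t_0,t_2]$, then
\[
\|w(t)\|_{H^6}+\sum_{j=1}^3\|\nabla^ju(t)\|_\infty\leq M^{C_1}\qquad\text{for }t_1\leq t\leq t_2.
\]
\end{prop}

\begin{proof}
We have $\partial_tw+\PP(w\cdot\nabla w+v\cdot\nabla w+w\cdot\nabla v)+\Lambda^\gamma w=0$. Let $y=\|w\|_{H^6}$. The usual $H^6$ energy estimate and \eqref{background} give
\[
yy'+\|\Lambda^{\gamma/2}w\|_{H^6}^2\lesssim(K+\|\nabla w\|_\infty)y^2.
\]
Only derivatives of $v$ appear here, because $\div v=0$. By the logarithmic inequality of Beale, Kato, and Majda \cite{bkm},
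\[
\|\nabla w\|_\infty\lesssim1+\|w\|_2+\|\curl w\|_\infty\log(e+y)\lesssim M\log(e+y).
\]
When $y$ exceeds a large multiple of $K$, interpolation with $\|w\|_2\leq K$ gives
\[
\|\Lambda^{\gamma/2}w\|_{H^6}^2\gtrsim K^{-\gamma/6}y^{2+\gamma/6}.
\]
Hence $y'\leq-cK^{-\gamma/6}y^{1+\gamma/6}$ whenever $y$ exceeds a sufficiently large power of $M$. Whatever the value of $y(t_0)$, it follows that
\[
y(t)\lesssim M^{O(1)}+K(t-t_0)^{-6/\gamma}.
\]
Sobolev embedding and \eqref{background} complete the proof.
\end{proof}

\section{A Harnack-type estimate for the swirl}\label{harnacksection}

Fix a smooth function $\psi_0(r,z)\geq0$, supported in $[3,4]^2$, with $\int_{\R^5}\psi_0\,d\bx=1$. On $\R^3$ let $\Psi=\psi_0x^\perp$. We measure the swirl of a vector field $f$ at distance about $\rho$ from the axis by
\[
\mu(f,\rho)=\rho^{\gamma-1}\sup_{z_0\in\R}\Big|\int_{\R^3}f(z_0e_3+\rho x)\cdot\Psi(x)\,dx\Big|.
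\]
This quantity is critical: $\mu(f^\ell,\rho)=\mu(f,\ell\rho)$.

\begin{lemma}\label{shells}
If $0<\rho_{i+1}\leq\frac23\rho_i$ for all $i$, then $\sum_i\mu(f,\rho_i)^p\lesssim\|f\|_\cX^p$.
\end{lemma}

\begin{proof}
Let $c_N=N^{1-\gamma}\|P_Nf\|_\infty$, so that $\sum_Nc_N^p\lesssim\|f\|_\cX^p$ by Bernstein's inequality. The field $\Psi$ is smooth and compactly supported and has integral zero. Therefore
\[
\mu(f,\rho)\lesssim\rho^{\gamma-1}\sum_N\min\big(N\rho,(N\rho)^{-2}\big)\|P_Nf\|_\infty=\sum_N\min\big((N\rho)^\gamma,(N\rho)^{\gamma-3}\big)c_N.
\]
The claim follows from Schur's test.
\end{proof}

For nonnegative supersolutions of nonlocal parabolic equations, the time integral of the tail is controlled by later local values. See Kassmann and Weidner \cite{kw}, and Chen and Zhang \cite{cz} for Harnack inequalities with a drift. We need only an averaged estimate of this kind, but for a drift that is controlled just in $L^1$. We obtain it by truncating $\Phi$ at the level of the tail itself.

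Given $R\geq1$ and a path $\zeta(t)$ on the axis, let
\begin{align*}
\mathcal C(t)&=\{r\leq2R,\ 0\leq z-\zeta(t)\leq R\},\\
\mathcal S(t)&=\{3R\leq r\leq4R,\ 3R\leq z-\zeta(t)\leq4R\}.
\end{align*}
We regard these as subsets of $\R^3$ or of $\R^5$, according to the measure used. They are allowed to move because, for $\gamma\leq1$, a critical bound does not control the mean velocity along the axis.

\begin{prop}\label{harnack}
There is $c_1=c_1(\gamma)>0$ with the following property. Let $u$ be a classical axisymmetric solution satisfying \eqref{cases} on $[t_0,0]$, where $-1\leq t_0<0$. Let $\zeta\in C^1([t_0,0])$, with $\zeta\geq0$ in case (b), and suppose that
\begin{equation}\label{drift}
R^{-\gamma}+R^{-4}\int_{t_0}^0\int_{\mathcal S(t)}|u-\zeta'(t)e_3|\,dx\,dt\leq c_1.
\end{equation}
Then
\begin{equation}\label{harnackbound}
\int_{t_0}^0\int_{\mathcal C(t)}(z-\zeta(t))\,\Phi\,d\bx\,dt\lesssim R^6\mu(u(0),R).
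\end{equation}
\end{prop}

\begin{proof}
Both $\mathcal C(t)$ and $\mathcal S(t)$ lie in $\overline H$, where $\Phi\geq0$. If $\bx\in\mathcal S(t)$ and $\by\in\mathcal C(t)$, then $R\leq|\bx-\by|\leq10R$. In case (b) we also have
\[
|\bx-\by^*|^2-|\bx-\by|^2=4z(\bx)z(\by)\geq12R\big(z(\by)-\zeta(t)\big).
\]
So in both cases there is $c_0=c_0(\gamma)>0$ such that
\begin{equation}\label{kernelbound}
c_0R^{-6-\gamma}\big(z(\by)-\zeta(t)\big)\leq k(\bx,\by)\lesssim R^{-5-\gamma}.
\end{equation}
Define
\[
g(t)=c_0R^{-6-\gamma}\int_{\mathcal C(t)}(z-\zeta(t))\,\Phi\,d\bx,\qquad\epsilon=\int_{t_0}^0g(t)\,dt.
\]
We may assume that $\epsilon>0$. Let $F(\eta)=\sgn(\eta)(1-e^{-|\eta|/\epsilon})$ and $\Theta=F(\Phi)$. On $H$,
\begin{equation}\label{Ffacts}
0\leq\Phi F'(\Phi)\leq\Theta\leq\min(1,\Phi/\epsilon),\qquad F'(\Phi)=\frac{1-\Theta}\epsilon.
\end{equation}

Fix $\bx\in\mathcal S(t)$. By \eqref{kernel}, \eqref{Ffacts}, and $\kappa\geq0$,
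\[
\big(L\Theta-F'(\Phi)L\Phi\big)(\bx)\geq\int_H\Big[\Theta(\bx)+F'(\Phi(\bx))\big(\Phi(\by)-\Phi(\bx)\big)-\Theta(\by)\Big]k(\bx,\by)\,d\by.
\]
The bracket is nonnegative because $F$ is concave on $[0,\infty)$. By \eqref{Ffacts}, it is also at least $F'(\Phi(\bx))\Phi(\by)-1$. Use the second bound on $\mathcal C(t)$ and the first elsewhere. By \eqref{kernelbound},
\[
L\Theta-F'(\Phi)L\Phi\geq\frac g\epsilon(1-\Theta)-O(R^{-\gamma})\qquad\text{on }\mathcal S(t).
\]
Multiplying \eqref{Phi} by $F'(\Phi)$, we deduce that on $\mathcal S(t)$,
\begin{equation}\label{Theta}
(\partial_t+b\cdot\nabla+L)\Theta\geq\frac g\epsilon(1-\Theta)-O\big(R^{-\gamma}+R^{-1}|u_r|\big).
\end{equation}

Let $\psi=R^{-5}\psi_0(r/R,(z-\zeta(t))/R)$ and $m(t)=\int_{\R^5}\Theta\psi\,d\bx\in[0,1]$. Integration by parts gives
\[
m'=\int\psi\,(\partial_t+b\cdot\nabla+L)\Theta\,d\bx+\int\Theta\Big(b\cdot\nabla\psi-\zeta'\partial_z\psi+2\frac{u_r}r\psi-L\psi\Big)d\bx.
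\]
We have $|\Theta|\leq1$, $\|L\psi\|_{L^1(\R^5)}\lesssim R^{-\gamma}$, and $|\nabla\psi|+R^{-1}\psi\lesssim R^{-6}$. Also $|u_r|$ and $|u_3-\zeta'|$ are at most $|u-\zeta'e_3|$, and $d\bx=\pi r^2dx$ on functions of $(r,z)$. Hence \eqref{Theta} yields
\[
m'\geq\frac g\epsilon(1-m)-O\Big(R^{-\gamma}+R^{-4}\int_{\mathcal S(t)}|u-\zeta'e_3|\,dx\Big).
\]
Since $g/\epsilon$ has integral one, \eqref{drift} implies $1-m(0)\leq e^{-1}+O(c_1)\leq\frac12$. By \eqref{Ffacts},
\[
\epsilon\leq2\int_{\R^5}\Phi(0)\psi(0)\,d\bx=2\pi\int_{\R^3}u(0)\cdot x^\perp\,\psi(0)\,dx\leq2\pi R^{-\gamma}\mu(u(0),R).
\]
This is \eqref{harnackbound}.
\end{proof}

\section{Proof of Theorems \ref{regtheorem} and \ref{blowuptheorem}}\label{theorems}

Both theorems come from the next proposition, whose hypotheses involve a critical norm only at the first time and the swirl only at the last.

\begin{prop}\label{main}
There is a constant $C_0$ with the following property. Let $K$ be as in Proposition \ref{epochs} and $R=K^{C_0}$. Let $u$ be a classical axisymmetric solution on $[-1,0]$ satisfying \eqref{cases}, with
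\[
\|u(-1)\|_\cX\leq A,\qquad\mu(u(0),R)\leq R^{-125}.
\]
Then
\[
\|u(0)\|_\cY+\sum_{j=1}^3\|\nabla^ju(0)\|_\infty\leq R.
\]
\end{prop}

\begin{proof}
Take $t_0,v,w$ from Proposition \ref{epochs}, and $t_1,C_1$ from Proposition \ref{higher}. Set
\[
M=K^{3C_1+3},\qquad B=M^{C_1},\qquad R=B^3,
\]
which defines $C_0$. Let $t_2\leq0$ be maximal such that $\|\omega\|_\infty\leq M$ on $[t_0,t_2]$. By \eqref{epoch}, $t_2-t_1\geq(2K)^{-1}$. By Proposition \ref{higher},
\begin{equation}\label{boot}
\|w\|_{H^6}+\sum_{j=1}^3\|\nabla^ju\|_\infty\leq B\qquad\text{on }[t_1,t_2].
\end{equation}
We will show that $\|\omega\|_\infty\leq M/2$ on $[t_1,t_2]$. Then $t_2=0$ by continuity, and the conclusion follows from \eqref{boot} and \eqref{background}.

\emph{Step 1: the swirl near the axis.} We claim that
\begin{equation}\label{near}
|\Phi|\leq R^{-10}\qquad\text{for }r\leq\tfrac32R,\ t\in[t_1,t_2].
\end{equation}
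Suppose that this fails at a time $\bar t$ and a point $(\bar\bx',\bar z)$. In case (b) we may take $\bar z\geq0$, so in both cases $\Phi>R^{-10}$ at this point. Define $\zeta$ on $[t_0,0]$ by
\[
\zeta'(t)=v_3(t,0,0,\zeta(t)),\qquad\zeta(\bar t)=\bar z.
\]
In case (b), $v_3$ vanishes at the origin, so $\zeta\geq0$. Since $v$ is axisymmetric, $v(t,\zeta e_3)=\zeta'e_3$, and therefore
\begin{equation}\label{relative}
|u-\zeta'e_3|\lesssim R\|\nabla v\|_\infty+|w|\qquad\text{for }|x-\zeta(t)e_3|\leq10R.
\end{equation}
By \eqref{background} and the Cauchy-Schwarz inequality, the left side of \eqref{drift} is
\[
O(R^{-\gamma}+\delta+KR^{-5/2}).
\]
This is at most $c_1$ once $\delta$ is small and $K$ is large. Proposition \ref{harnack} gives
\begin{equation}\label{upper}
\int_{t_0}^0\int_{\mathcal C(t)}(z-\zeta(t))\,\Phi\,d\bx\,dt\lesssim R^{-119}.
\end{equation}

On $[t_1,t_2]$, \eqref{lift} and \eqref{boot} give $\|\Phi\|_{C^2}+\|L\Phi\|_\infty+\|u_r/r\|_\infty\lesssim B$. By \eqref{Phi} and \eqref{relative}, the function $\Phi(t,\bx',z+\zeta(t))$ is then Lipschitz in $(t,\bx)$ on $[t_1,t_2]\times\{|\bx|\leq3R\}$, with constant $O(B^2R)=O(R^2)$. So it exceeds $\frac12R^{-10}$ whenever $t\in[t_1,t_2]$ is within $\rho=R^{-15}$ of $\bar t$ and $\bx$ is within $\rho$ of $(\bar\bx',0)$. The integrand in \eqref{upper} is nonnegative and $t_2-t_1\geq\rho$. Hence the integral is $\gtrsim R^{-10}\rho^7=R^{-115}$. This contradicts \eqref{upper} and proves \eqref{near}.

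Taylor's formula with step $R^{-5}$ now gives $|\nabla\Phi|\lesssim R^{-5}+BR^{-5}\lesssim R^{-4}$ for $r\leq R$. Since $\omega-W=\curl(\Phi x^\perp)=\nabla\Phi\times x^\perp+2\Phi e_3$, we have
\[
|\omega-W|+(1+r)|\partial_z(\Phi^2)|\lesssim1\qquad\text{for }r\leq R.
\]

\emph{Step 2: the region far from the axis.} Here we use the gain from rotating a ball about the axis, as in \cite{palasek}. A unit ball centered in $\{r\geq R\}$ has $\gtrsim R$ disjoint rotated copies, and $w$ has the same $H^6$ norm on each. By \eqref{boot} and Sobolev embedding,
\[
|w|+|\nabla w|\lesssim BR^{-1/2}\leq1\qquad\text{for }r\geq R.
\]
As $|v_\theta|\lesssim Kr$, it follows that $|\nabla u|+|\Phi|\lesssim K$ and $r|\partial_z\Phi|=|\partial_zu_\theta|\lesssim K$ in this region. Combining this with Step 1, we have everywhere on $[t_1,t_2]\times\R^3$
\begin{equation}\label{sources}
|\omega-W|\lesssim K,\qquad(1+r)|\partial_z(\Phi^2)|\lesssim K^2.
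\end{equation}
These bounds do not involve $M$.

\emph{Step 3: the angular vorticity.} By \eqref{epoch}, Proposition \ref{higher} also applies on $[t_0,t_1]$ with $K$ in place of $M$. Thus $\|\Omega(t_1)\|_\infty\lesssim K^{C_1}$. By \eqref{Omega}, \eqref{sources}, and the maximum principle,
\[
\|\Omega\|_\infty\lesssim K^{C_1}\qquad\text{on }[t_1,t_2].
\]
Splitting $w$ into low and high frequencies gives
\[
\|w\|_\infty\lesssim\|w\|_2^{2/5}\|\curl w\|_\infty^{3/5}\lesssim KM^{3/5}.
\]
Therefore
\[
|u_r\Omega|\leq\Big|\frac{v_r}r\Big||W|+|w||\Omega|\lesssim\|\nabla v\|_\infty\|W\|_\infty+K^{C_1+1}M^{3/5}.
\]
We have $\|W(t_1)\|_\infty\leq K$ and $\int\|\nabla v\|_\infty\,dt\leq\delta$. Apply the maximum principle to \eqref{W}, and then Gr\"onwall's inequality and \eqref{sources}. On $[t_1,t_2]$ this yields
\[
\|\omega\|_\infty\lesssim K^{C_1+1}M^{3/5}=M^{14/15}.
\]
For large $K$ we conclude that $\|\omega\|_\infty\leq M/2$, as required.
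\end{proof}

In the two proofs below, rescaling changes the $\cX$ norm by a bounded factor, and $K$ and $R$ are the numbers associated with a fixed multiple of $A$.

\begin{proof}[Proof of Theorem \ref{regtheorem}]
By \eqref{scaling} we may take $t=1$. Apply Lemma \ref{shells} to $u(1)$ with $\rho_i=2^{-i}R$. There is an integer $0\leq i\lesssim(AR^{125})^p$ such that $\mu(u(1),2^{-i}R)\leq R^{-125}$. With $\ell=2^{-i}$, the solution $\ell^{\gamma-1}u(1+\ell^\gamma t,\ell x)$ on $[-1,0]$ satisfies the hypotheses of Proposition \ref{main}. Hence
\[
\|\nabla^ju(1)\|_\infty\leq R\,\ell^{1-\gamma-j}\leq\exp(K^{O(1)}),\qquad j=1,2,3,
\]
and \eqref{K} gives both of the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowuptheorem}]
Suppose that $\{t:\|u(t)\|_\cX\leq A\}$ meets at least $3n$ of the intervals $I_j$, where $n\geq2$. Keeping every third one, we find times $\tau_1<\dots<\tau_n$ with
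\[
\|u(\tau_i)\|_\cX\leq A,\qquad T_*-\tau_{i+1}\leq\tfrac14(T_*-\tau_i).
\]
For $i<n$ let $\ell_i=(\tau_n-\tau_i)^{1/\gamma}$. Then $\frac34(T_*-\tau_i)\leq\ell_i^\gamma\leq T_*-\tau_i$, so $\ell_{i+1}\leq3^{-1/2}\ell_i\leq\frac23\ell_i$.

If $\mu(u(\tau_n),\ell_iR)>R^{-125}$ for every $i\leq n/2$, then Lemma \ref{shells} gives $n\lesssim(AR^{125})^p$. Otherwise Proposition \ref{main} applies to $\ell_i^{\gamma-1}u(\tau_n+\ell_i^\gamma t,\ell_ix)$ for some $i\leq n/2$. This solution has $\cY$ norm at most $R$ at time $0$, so by Proposition \ref{local} it continues for a time $\gtrsim R^{-1/\sigma}$. Thus
\[
R^{-1/\sigma}\lesssim\frac{T_*-\tau_n}{\ell_i^\gamma}\lesssim4^{-n/2},
\]
and $n\lesssim\log R$. In either case $n\leq K^{O(1)}$. By \eqref{K}, this is the stated bound on the number of intervals. Since that number is finite for every $A$, the norm tends to infinity.

For the rate, let $n$ be large. Take $A=(\log n)^{2c}$, or $A=n^{2c}$ if $\gamma>\frac53$. If $c$ is small, then $\{t:\|u(t)\|_\cX\leq A\}$ meets at most $\sqrt n$ of the intervals. So there is $j\in[n/2,n]$ such that $\|u(t)\|_\cX>A$ throughout $I_j$. On this interval $\log\frac1{T_*-t}$ is comparable to $n$, and letting $n\to\infty$ completes the proof.
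\end{proof}

\begin{thebibliography}{99}

\bibitem{albritton} D. Albritton. Blow-up criteria for the Navier-Stokes equations in non-endpoint critical Besov spaces. \emph{Anal. PDE} 11 (2018).

\bibitem{bp} T. Barker and C. Prange. Quantitative regularity for the Navier-Stokes equations via spatial concentration. \emph{Comm. Math. Phys.} 385 (2021).

\bibitem{bkm} J. T. Beale, T. Kato, and A. Majda. Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Comm. Math. Phys.} 94 (1984).

\bibitem{calderon} C. P. Calder\'on. Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$. \emph{Trans. Amer. Math. Soc.} 318 (1990).

\bibitem{csty} C.-C. Chen, R. M. Strain, T.-P. Tsai, and H.-T. Yau. Lower bounds on the blow-up rate of the axisymmetric Navier-Stokes equations II. \emph{Comm. Partial Differential Equations} 34 (2009).

\bibitem{cz} Z.-Q. Chen and X. Zhang. Harnack inequalities for nonlocal operators with supercritical drifts and their applications. arXiv:2511.13012.

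\bibitem{ch} M. Colombo and S. Haffter. Global regularity for the hyperdissipative Navier-Stokes equation below the critical order. arXiv:1911.02600.

\bibitem{cmz} D. C\'ordoba, L. Mart\'inez-Zoroa, and F. Zheng. Finite time blow-up for the hypodissipative Navier Stokes equations with a force in $L^1_tC_x^{1,\epsilon}\cap L^\infty_tL^2_x$. arXiv:2407.06776.

\bibitem{ess} L. Escauriaza, G. Seregin, and V. \v Sver\'ak. $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness. \emph{Russian Math. Surveys} 58 (2003).

\bibitem{gkp} I. Gallagher, G. S. Koch, and F. Planchon. Blow-up of critical Besov norms at a potential Navier-Stokes singularity. \emph{Comm. Math. Phys.} 343 (2016).

\bibitem{hou} T. Y. Hou. Potentially singular behavior of the 3D Navier-Stokes equations. \emph{Found. Comput. Math.} 23 (2023).

\bibitem{hl} T. Y. Hou and C. Li. Dynamic stability of the three-dimensional axisymmetric Navier-Stokes equations with swirl. \emph{Comm. Pure Appl. Math.} 61 (2008).

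\bibitem{jw} Q. Jiu and Y. Wang. On possible time singular points and eventual regularity of weak solutions to the fractional Navier-Stokes equations. arXiv:1401.0388.

\bibitem{kw} M. Kassmann and M. Weidner. The parabolic Harnack inequality for nonlocal equations. arXiv:2303.05975.

\bibitem{knss} G. Koch, N. Nadirashvili, G. Seregin, and V. \v Sver\'ak. Liouville theorems for the Navier-Stokes equations and applications. \emph{Acta Math.} 203 (2009).

\bibitem{ko} H. Kwon and W. S. O\.za\'nski. Local regularity of weak solutions of the hypodissipative Navier-Stokes equations. arXiv:2010.12105.

\bibitem{mb} A. J. Majda and A. L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{op} W. S. O\.za\'nski and S. Palasek. Quantitative control of solutions to the axisymmetric Navier-Stokes equations in terms of the weak $L^3$ norm. \emph{Ann. PDE} 9 (2023).

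\bibitem{palasek} S. Palasek. Improved quantitative regularity for the Navier-Stokes equations in a scale of critical spaces. \emph{Arch. Ration. Mech. Anal.} 242 (2021).

\bibitem{seregin} G. Seregin. A certain necessary condition of potential blow up for Navier-Stokes equations. \emph{Comm. Math. Phys.} 312 (2012).

\bibitem{ty} L. Tang and Y. Yu. Partial regularity of suitable weak solutions to the fractional Navier-Stokes equations. \emph{Comm. Math. Phys.} 334 (2015).

\bibitem{tao} T. Tao. Quantitative bounds for critically bounded solutions to the Navier-Stokes equations. \emph{Proc. Sympos. Pure Math.} 104 (2021).

\bibitem{uy} M. R. Ukhovskii and V. I. Yudovich. Axially symmetric flows of ideal and viscous fluids filling the whole space. \emph{J. Appl. Math. Mech.} 32 (1968).

\bibitem{wz} H. Wang and Z. Zhang. A frequency localized maximum principle applied to the 2D quasi-geostrophic equation. \emph{Comm. Math. Phys.} 301 (2011).

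\bibitem{wu} J. Wu. Lower bounds for an integral involving fractional Laplacians and the generalized Navier-Stokes equations in Besov spaces. \emph{Comm. Math. Phys.} 263 (2006).

\end{thebibliography}

\end{document}
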